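# Renormalization of random transverse Ising ladders: a proof of universality for every width

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ma–Dasgupta–Hu renormalization group for the random transverse Ising ferromagnet is analyzed rigorously on ladders of arbitrary finite cross-section. There is a unique critical field, at which the flow converges to that of a Brownian potential. The exponents are exactly those of the chain: $\psi=1/2$, $\nu=2$ and $\phi=(1+\sqrt5)/2$. The limit law of the last field and the divergence of the Griffiths exponent are also obtained. Finally, the critical fields of strips of increasing width are shown to converge to that of the square lattice.

## 1. Introduction

Near a quantum critical point, the low-energy behavior of a random Ising ferromagnet is attributed to large, strongly coupled clusters. A critical cluster of size $L$ has a logarithmic energy of order $L^\psi$ and a moment of order $L^{\phi\psi}$. At distance $\delta$ from criticality the length $|\delta|^{-\nu}$ appears, and the Griffiths exponent $z'$ grows as $|\delta|^{-\nu\psi}$. The clusters are constructed by applying the renormalization group (RG) of Ma, Dasgupta and Hu [2] to

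$$H=-\sum_{e=\langle ij\rangle}J_e\,\sigma_i^z\sigma_j^z-\sum_i h_i\,\sigma_i^x .$$

Fisher solved this RG for the chain [3]. Lin, Kawashima, Iglói and Rieger [1] found numerically that the double chain has the same exponents. They also observed that its fields and bonds acquire a common scaling form, although the model is not self-dual. Kovács and Iglói [6] extended the numerics to 20 legs and extrapolated in the width to the square lattice, which has also been studied directly [1,5,7,8].

The expected explanation is that a ladder renormalizes to an effective chain [7]. The couplings of that chain are correlated, however, and have no known formula, so Fisher's solution does not apply to them as it stands. I know of no previous proof of the exponents for any width above one. Section 4 gives one for all widths, and Section 5 proves that the critical points converge as the width grows.

Throughout, $J_e\in(0,1]$ and $h_i=h_0u_i$ with $u_i\in(0,1]$. All variables are independent, with one law for the bonds and one for the $u_i$. The control parameter is $\theta=\ln h_0$. I assume:

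- $J$ has no atoms, and $\mathbb EJ^{-s}$ and $\mathbb Eu^{-s}$ are finite for some $s>0$.
- $-\ln u$ has a density $r$ of unbounded support, with $\int(1+|t|)\,|r(t+\delta)-r(t)|\,dt\le C|\delta|$ for $|\delta|\le1$.

The uniform distributions of [1,6] satisfy these conditions. As in those papers, the results concern the RG with the maximum rule. Its agreement with the exact spectrum of $H$ is not proved here. Ladders have free ends.

## 2. The renormalization-group scheme

Fix $\Omega_0\ge\max(1,h_0)$ and put $y_i=\ln(\Omega_0/h_i)$, $d_e=\ln(\Omega_0/J_e)$ and $\Gamma=\ln(\Omega_0/\Omega)$, where $\Omega$ is the running energy scale. Clusters carry $\zeta=\ln(\Omega/\tilde h)$, and pairs of clusters carry $\beta=\ln(\Omega/\tilde J)$. All these variables decrease at unit rate in $\Gamma$.

- When some $\beta$ vanishes, the two clusters merge. Their $\zeta$'s add, and the smaller of any two parallel $\beta$'s is kept.
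- When $\zeta_C$ vanishes, $C$ is removed and $\beta_{AB}$ becomes $\min(\beta_{AB},\beta_{AC}+\beta_{CB})$.

Ties have probability zero.

It is convenient to recast this as a growth process on the original graph. The process is the moat growth of Goemans and Williamson [9], and it is close to the geometric algorithm of Kovács and Iglói [7].

Each site has an age $\rho_i$, initially zero. The edge $e=\langle ij\rangle$ has length $\ell_e=(d_e-\frac12(\rho_i+\rho_j))_+$ and is *tight* if $\ell_e=0$. *Components* are the connected sets formed by tight edges. Each site starts with a budget $y_i$, and budgets add when components fuse.

A component with positive budget is *active*. Its budget then decreases, and the ages of its sites increase, at unit rate. Write $B(\Gamma)$ for the total budget and $D_\Gamma$ for the shortest-path distance with lengths $\ell_e$.

**Lemma 1.** The active components correspond one-to-one to the RG clusters. A cluster consists of the sites of its component with $\rho_i=\Gamma$, and its $\zeta$ is the budget. On active components, $D_\Gamma$ is the shortest-path closure of $\beta$.

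*Proof.* This holds initially. During a time $s$ in which no active component stops or meets another, each grows into its $D_\Gamma$-ball of radius $s/2$. The new metric is therefore the closure of $D_\Gamma-s$, which equals the closure of $\beta-s$. The first meeting occurs at $s=\min D_\Gamma=\min\beta$. A meeting identifies two points of the metric space, and an exhausted budget removes one point. The two decimation rules act on the closure of $\beta$ in exactly these ways. ∎

Now mark two sites $a,b$ and define

$$f=\tfrac12\big(\rho_a(\infty)+\rho_b(\infty)\big)-D_\infty(a,b).$$

For a path $\pi$ from $a$ to $b$, let $\Phi_\pi=\frac12(\rho_a+\rho_b)-\ell(\pi)+B$. Each active component met by $\pi$ raises $\frac12(\rho_a+\rho_b)-\ell(\pi)$ at rate at least one. Hence

$$\frac{d\Phi_\pi}{d\Gamma}\ge-\#\{\text{active components missing }\pi\},\qquad\Phi_\pi(\infty)\le f.\tag{1}$$

Both relations are equalities for a suitable $D_\infty$-geodesic $\pi_*$. To construct it, route a geodesic through each final component along the tree of edges that caused the fusions. It then meets every component, at every time, in at most one tight segment.

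**Lemma 2.** Let $y'\ge y$ and $d'\le d$. At all times, every component lies in a primed component, which is active if the unprimed one is, and $\rho'\ge\rho$. Moreover,

$$f'-f\ge\sum_{e\in\pi_*}(d_e-d'_e)+\sum_i(y_i'-y_i),\tag{2}$$

where $i$ runs over the initial primed components met by $\pi_*$.

*Proof.* Define the *surplus* of a primed component $K$ as its budget minus the unprimed budgets inside it. Let $j(K)$ count the active unprimed components in $K$.

If the surplus is nonnegative and $j(K)\ge1$, then $K$ is active and its surplus changes at rate $j(K)-1\ge0$. If $j(K)=0$, the surplus is the budget of $K$. Surpluses add under fusion. By induction over the finitely many events, they stay nonnegative and the first assertions hold.

For (2), consider

$$\Psi=\sum_{K\text{ meets }\pi_*}\operatorname{surplus}(K)+\Big[\tfrac12(\rho'_a+\rho'_b)-\ell'(\pi_*)\Big]-\Big[\tfrac12(\rho_a+\rho_b)-\ell(\pi_*)\Big].$$

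Suppose $\pi_*$ meets $n$ active unprimed components and $n'$ active primed ones. The three terms change at rates $\sum j(K)-n'$, at least $n'$, and $-n$. Since $\sum j(K)\ge n$ and fusions can only increase the first term, $\Psi$ is nondecreasing. Finally, $\Psi(0)$ is the right side of (2), and $\Psi(\infty)\le f'-f$. ∎

Taking $d_e=\infty$ shows that the first assertions also compare a graph with its subgraphs.

## 3. The one-dimensional case

The facts in this section are known [3,10,11]. I derive them in the form needed below.

Represent a chain at scale $\Gamma_0$ by a zigzag $Z$ with ascents $\Gamma_0+\zeta_i$ and descents $\Gamma_0+\beta_i$. The two ends count as infinitely deep descents. A decimation removes the smallest slope and fuses its neighbors. By induction, each slope surviving at scale $s$ has height at least $s$, takes its extreme values at its ends, and contains no reverse movement of size $s$. Two facts follow.

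**(Z1)** The last field, measured as $\ln(\Omega_0/\tilde h)$, is the largest rise of $Z$.

**(Z2)** Fix a point in a surviving ascent. Let $T^+(s)$ be the maximum of $Z$ to its right before the first fall of size $s$. Let $T^-(s)$ be the corresponding minimum to its left. The cluster has height $T^+(s)-T^-(s)$ until this quantity equals $s$, when it is decimated.

For driftless Brownian motion, let $M(s)$ be the maximum reached before the first fall of size $s$. Excursions below the maximum form a Poisson process, with depth intensity $ds/s^2$ per unit height. Thus $M(s)$ has density $R_s(x)=e^{-x/s}/s$, and as $s$ increases it makes independent jumps of law $R_s$ at rate $1/s$.

For two independent copies $M^\pm$, put

$$Q(h,\Gamma)=\mathbb P\big(h+M^+(s)+M^-(s)>s\ \text{ for all }s\le\Gamma\big).$$

For $s\ge h$, the density $P$ of $\zeta=h+M^++M^--s$, killed at zero, obeys

$$\partial_sP=\partial_\zeta P+\tfrac2s(P*R_s-P).$$

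The solution is $P=(a+b\zeta/s)R_s(\zeta)$, where

$$s\,\frac{da}{ds}=b-2a,\qquad s\,\frac{db}{ds}=a-b,\qquad(a,b)\big|_{s=h}=(0,1).$$

The eigenvalues are $(-3\pm\sqrt5)/2$, and $Q=a+b$. Therefore

$$Q(h,\Gamma)\asymp(h/\Gamma)^{\kappa},\qquad\kappa=\tfrac12(3-\sqrt5).\tag{3}$$

## 4. The double chain and wider ladders

Let $S$ be a finite connected graph with $w$ sites, and consider $S\times\{1,\dots,L\}$. The double chain is the case $w=2$. Copies of $S$ are *columns*, and their edges are *rungs*. Let $\Gamma_L=\ln(\Omega_0/\tilde h)$ be the logarithmic field of the last cluster, and let $\mu_L$ be its number of spins.

**Theorem 1.** There are constants $\theta_c$ and $\sigma>0$ and a strictly decreasing function $v(\theta)$, with $|\delta|\le|v|\le C|\delta|$ for small $\delta=\theta-\theta_c$, such that the following hold.

**(a)** Let $L\to\infty$ with $\sqrt L\,v\to b\in\mathbb R$. With probability tending to one, the RG from scale $\ln^2L$ onward is exactly that of a chain. Its zigzag, with lengths divided by $L$ and heights by $\sqrt L$, converges uniformly in law to $\sigma W_t+bt$, where $W$ is standard Brownian motion. In particular,

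$$\Gamma_L/\sqrt L\ \Rightarrow\ \max_{0\le s\le t\le1}\big[\sigma(W_t-W_s)+b(t-s)\big].$$

**(b)** For every $\varepsilon>0$ and all sufficiently small $\delta>0$, the ratio $\Gamma_L/\ln L$ lies between $(1\pm\varepsilon)\,\sigma^2/(2|v|)$ with probability tending to one.

**(c)** At $\theta_c$, $\ \mathbb E\mu_L=L^{(1+\sqrt5)/4+o(1)}$.

Thus $\psi=1/2$, $\nu=2$, $1/z'\asymp\delta$ and $\phi=(1+\sqrt5)/2$. At $\theta_c$, Lévy's identity makes the limit in (a) equal in law to $\sigma\max_{[0,1]}|W|$, the law found for the chain in [4]. The symmetry $W\to-W$ exchanges fields and bonds, which explains the asymptotic self-duality seen in [1].

The proof constructs a nearly additive potential for the ladder and shows that the ends of a segment affect it by a bounded amount.

### The potential

Fix a reference leg. For a segment $I$ of columns, let $f(I)$ be computed in $I$ alone, with $a,b$ the ends of that leg. Let $\Delta_x$ be twice the sum of $d_e$ over the rungs of column $x$, and let $\Delta(I)=\max_{x\in I}\Delta_x$.

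**Lemma 3.** If a site of column $x$ has age at least $\Delta_x$, the column lies in one component. For $\Gamma\ge\Delta(I)$, every active component contains a full column, and

$$f(I)=\tfrac12(\rho_a+\rho_b)+B(\Gamma)-D_\Gamma(a,b).\tag{4}$$

*Proof.* While the site ages and the column is split, some rung leaving its component shrinks at rate at least $1/2$. This gives the first claim. Every active component contains a site of age $\Gamma$, which gives the second.

For $\Gamma\ge\Delta(I)$, every path from $a$ to $b$ thus meets every active component. By (1), each $\Phi_\pi$ is at most $f$, and $\Phi_{\pi_*}=f$. Maximizing over $\pi$ gives (4). ∎

Put $F(I)=f(I)-d_e$, where $e$ continues the reference leg to the right of $I$. Changing $\Omega_0$ merely delays the process and leaves $F$ unchanged.

To *wire* an end of $I$, set $d=0$ on the rungs of the end column, add a large budget $\Lambda$ to its reference site, and subtract $\Lambda$ from $f$. By (4), the result does not depend on $\Lambda$ once $\Lambda$ is large. By (2), wiring cannot decrease it. Let $g(I)$ be the value with both ends wired.

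**Lemma 4.** For any partition of $I$ into segments $I_j$,

$$\sum_jF(I_j)\le F(I)\le f(I)\le g(I)\le\sum_jg(I_j).\tag{5}$$

*Proof.* It suffices to treat two segments. Give the reference edge $e$ between them the length $\Lambda$, and the other connecting edges the length $2\Lambda$. For large $\Lambda$ the halves evolve independently, $\pi_*$ uses $e$, and $f=f(I_1)+f(I_2)-\Lambda$. By (2), restoring the original lengths gains at least $\Lambda-d_e$. This proves the first inequality.

For the last, start from $I$ with both ends wired. Make the two columns at the junction, and the edges between them, tight, and add budget $2\Lambda$ there. By (2), $f$ rises by at least $2\Lambda$.

Up to time $\Gamma=\Delta(I)$ the halves now evolve as wired segments. Their two junction components have become one, so the total budget is $B_1+B_2+\Gamma$. Formula (4) then gives $f=g(I_1)+g(I_2)+4\Lambda$, against $g(I)+2\Lambda$ before the change. ∎

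Partitioning into single columns gives the crude bounds

$$-\sum d_e\le F(I)\le g(I)\le\sum y_i.\tag{6}$$

Write $F_n,f_n,g_n$ for a segment of $n$ columns. By superadditivity, we may define

$$v(\theta)=\lim_n\mathbb EF_n/n=\sup_n\mathbb EF_n/n,\qquad\text{and then}\qquad\mathbb EF_n\le nv\le\mathbb Eg_n.\tag{7}$$

By (2), $v(\theta-\varepsilon)\ge v(\theta)+\varepsilon$ for $\varepsilon>0$. Also, $v$ is a supremum of continuous functions, so it is lower semicontinuous. Hence $\theta_c=\inf\{\theta:v(\theta)\le0\}$ is finite and $v(\theta_c)\le0$. From now on, $\Omega_0$ is fixed for $\theta$ near $\theta_c$.

### Screening of the ends

Call a segment $K$ a *$\Gamma$-wall* if $\Delta(K)\le\Gamma$ and $f(K)<-2\Gamma$.

**Lemma 5.** A $\Gamma$-wall contains a set of edges, determined by $K$ alone, that separates its end columns and is not tight at time $\Gamma$ in any ladder containing $K$. The two sides therefore evolve independently up to time $\Gamma$.

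*Proof.* In $K$ alone, the final distance between the end columns exceeds $2\Gamma-\Delta(K)\ge\Gamma$. Denote final quantities in $K$ alone by a bar.

Make both end columns tight and give them unlimited budgets. By Lemma 2 this dominates any surroundings. Until a site is absorbed by an end component, its age is at most $\bar\rho_i$, again by Lemma 2. If it is absorbed at time $\tau_i$, its age at time $\tau$ is at most $\bar\rho_i+\tau-\tau_i$.

So an edge from an absorbed site $i$ to an unabsorbed site cannot become tight before $\tau_i+2\bar\ell_e$. The component then absorbed has zero $\bar D$-diameter. By induction, $\tau_i$ is at least twice the $\bar D$-distance from $i$ to the end that absorbs it.

The two end components can meet across $\langle ij\rangle$ at time $\tau$ only if $2\tau-\tau_i-\tau_j\ge2\bar\ell_e$. This forces $\tau>\Gamma$. Take the edges of $K$ leaving the left end component at time $\Gamma$. ∎

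**Lemma 6.** For large $n$, $\operatorname{Var}f_n\ge cn$. At $\theta_c$, $\ \mathbb P(f_n\le-c\sqrt n)\ge c/n$.

*Proof.* I use Erdős's antichain argument [12]. Choose $t_1<t_2$ such that both $d\le t_1$ and $d\ge t_2$ have positive probability. The edges between two adjacent columns can be sampled so that, with a fixed positive probability, a fair coin decides between "all at most $t_1$" and "all at least $t_2$". Except with exponentially small probability, there are at least $cn$ such coins.

Condition on everything except the coins. By (2), switching one coin to its short value raises $f_n$ by at least $t_2-t_1$. The outcomes placing $f_n$ in a given interval shorter than $t_2-t_1$ thus form an antichain. By Sperner's theorem they have probability $O(n^{-1/2})$.

Consequently, for some $c_1>0$, every interval of length $2c_1\sqrt n$ has probability at most $1/2$. This proves the variance bound and gives $\mathbb E|f_n|\ge c_1\sqrt n/2$.

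At $\theta_c$, (7) gives $\mathbb Ef_n\le\mathbb Ed$, so $\mathbb E(f_n)_-\ge c_1\sqrt n/5$. Since $\|f_n\|_2\le Cn$ by (6), the Cauchy–Schwarz inequality gives the second claim. ∎

Below, *overwhelming probability* at scale $n$ means a failure probability $O(n^{-q})$, where $q$ can be chosen arbitrarily large.

**Lemma 7.** For every $p$, $\ \|g_n-F_n\|_p\le C_p$ uniformly for small $\delta$ and $n\le|\delta|^{-3}$. This remains true if each site has its own value of $\theta$ within $|\delta|$ of $\theta_c$.

*Proof.* Let $m\le n$ be large, and put $\Gamma=\ln^2m$. By Lemma 6, a segment of length $m_0=\lceil C\ln^4m\rceil$ has $f<-2\Gamma$ with probability at least $c/m_0$ at $\theta_c$. Moving the fields changes this probability by $O(m_0|\delta|)=O(m_0m^{-1/3})$, which is negligible.

A column has a site with $y_i\ge\Delta_x$ with probability bounded below. Such a column lies in one component from time $\Delta_x$ onward.

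With overwhelming probability at scale $m$, therefore, the first $2m$ columns have $\Delta\le\Gamma$, and columns $2,\dots,m-1$ contain a $\Gamma$-wall, such a column $x$, and a second $\Gamma$-wall, in that order.

On this event, take any length in $[m,2m]$, with the right end free or wired. In (4) the distance splits as $D_\Gamma(a,x)+D_\Gamma(x,b)$. Wiring the left end affects only $\rho_a$, the budgets to the left of the first cut, and $D_\Gamma(a,x)$. None of these depends on anything beyond the second cut. The change caused by wiring the left end is thus the same for all these lengths and for both right boundary conditions.

Now telescope this change over dyadic $m\le n$. The term at scale $m$ vanishes with overwhelming probability, and has $L^{2p}$ norm $O(m)$ by (6). The $L^p$ norms are therefore summable. Treat the right end in the same way. ∎

**Proposition 8.** In the range of Lemma 7,

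$$\mathbb EF_n=nv+O(1),\qquad\|F_n-\mathbb EF_n\|_p\le C_p\sqrt n.$$

Moreover $v(\theta_c)=0$ and $|\delta|\le|v|\le C|\delta|$. There is $\sigma>0$ such that $\operatorname{Var}F_n/n\to\sigma^2$ as $\delta\to0$ and $n\to\infty$ through powers of two in this range.

*Proof.* The first formula follows from (7) and Lemma 7.

Group the variables of column $x$ with the edges leading to column $x+1$. Applying (5) to the three segments gives

$$F_n=F([1,x-1])+F([x+1,n])+E_x.$$

The first two terms do not involve group $x$. The remainder $|E_x|$ is at most the sum of the variables in that group plus the two differences $g-F$ of the outer segments. Those differences are independent of the group and bounded in $L^p$. The martingale differences obtained by revealing the groups in order are thus bounded in $L^p$, and Burkholder's inequality gives the moment estimate.

The same decomposition and the hypothesis on $r$ show that shifting $\theta$ at one site by $\delta$ changes $\mathbb EF_n$ by $O(|\delta|)$. Shift all sites in turn and take $n\approx\delta^{-2}$. This gives $|v(\theta)-v(\theta_c)|\le C|\delta|$. Since $v>0$ below $\theta_c$, it follows that $v(\theta_c)=0$. The bound $|v|\ge|\delta|$ follows from the slope inequality after (7).

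Finally, let $s_n^2=\operatorname{Var}F_n/n$. By (5) and Lemma 7, $|s_{2n}-s_n|\le C/\sqrt n$. For fixed $n$, $s_n$ is continuous in $\theta$. This proves convergence, and Lemma 6 gives $\sigma>0$. ∎

### The critical flow: proof of (a)

I use Sakhanenko's theorem [13]. For $p>2$, independent centered variables $\xi_j$ can be coupled to independent centered Gaussians $\gamma_j$ of the same variances so that

$$\mathbb E\max_k\Big|\sum_{j\le k}(\xi_j-\gamma_j)\Big|^p\le C_p\sum_j\mathbb E|\xi_j|^p.$$

Consider a ladder of length $n$ with $\delta=O(n^{-1/2})$. Divide it into blocks whose length is a power of two of order $n^{2/3}$, and apply the theorem to the values of $F$ on the blocks.

By (5), the value of $f$ on any segment is the sum of $F$ over its complete blocks, up to the sum of all differences $g-F$ and two incomplete blocks. By Lemma 7 and Proposition 8, these errors are $O(n^{1/3})$ in every $L^p$. So is the accumulated error in the means.

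We obtain a Brownian motion $X$, with drift $v$ and variance parameter tending to $\sigma^2$, such that with overwhelming probability

$$\big|f([x,x'])-X(x')+X(x)\big|\le n^{2/5}\quad\text{for all }x\le x'.\tag{8}$$

If the ladder is cut into three parts, the coupling can be performed independently on each. By (5), the joined motion still satisfies (8).

**Reduction to a chain.** Let $\Gamma_0$ be at least the value of $\Delta$ for the whole ladder. By Lemma 3, the active components $C_1,\dots,C_k$ at time $\Gamma_0$ contain full columns $x_1<\dots<x_k$. A path between two of them meets all intermediate ones. Their distances are therefore additive along a line, and by Lemma 1 the remaining RG is that of a chain.

Draw its zigzag $Z$ with the $i$-th ascent vertically at $x_i$, linear descents in between, and constant values outside $[x_1,x_k]$.

Let $a_i$ be the leftmost column met by $C_i$, and $b_j$ the rightmost column met by $C_j$. Consider the segment $[a_i,b_j]$ alone, with $i\le j$. The components $C_i,\dots,C_j$ and everything between them evolve as before up to $\Gamma_0$. The remaining pieces contain no full column, so they are inactive at $\Gamma_0$. Each column has diameter at most $\Gamma_0/2$, so (4) gives

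$$\big|f([a_i,b_j])-Z(x_j+)+Z(x_i-)\big|\le2\Gamma_0.\tag{9}$$

Also, $f(I)$ is at most the time at which all activity in $I$ ceases. By Lemma 2, (Z1) and (9), we have the deterministic bounds

$$\max_If(I)\le\Gamma_L\le\max_If(I)+2\Delta([1,L]).\tag{10}$$

Now take $\Gamma_0=\ln^2n$, which exceeds $\Delta$ with overwhelming probability. With overwhelming probability, $X$ both rises and falls by $n^{0.405}$ within every window of length $n^{0.82}$. By (8) and Lemma 2, every window meets an active component. By (8) and Lemma 5, no component crosses a window.

Hence components have length $O(n^{0.82})$, and so do the gaps between the $x_i$ and to the two ends. Over such distances $X$ varies by at most $n^{0.42}$. Combining (8) and (9), and fixing the additive constant in $Z$, we get

$$\sup|Z-X|\le n^{0.45}\tag{11}$$

with overwhelming probability. Together with (Z1), this proves (a). ∎

### The Griffiths phase: proof of (b)

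Fix a large $A$, and let $n$ be the power of two in $[A/\delta,2A/\delta)$. Let $Y$ be either $F_n$ or $g_n$, and put $s=\lambda|v|$ with $\lambda$ bounded.

By (6), $\mathbb Ee^{2s|Y|}$ stays bounded as $\delta\to0$. Taylor expansion, Lemma 7 and Proposition 8 give

$$\mathbb Ee^{sY}=1+\lambda v^2n\Big[-1+\tfrac12\lambda\sigma^2+O(1/A)+o(1)\Big].$$

In both cases the positive root of $\mathbb Ee^{sY}=1$ is therefore

$$s_*=\frac{2|v|}{\sigma^2}\big(1+O(1/A)+o(1)\big).$$

For $N$ independent copies of a variable with negative mean and such a root, the largest sum of consecutive terms is $(1/s_*+o(1))\ln N$ in probability [14].

By (5) and (10), $\Gamma_L$ is at least this largest sum for the $F$-blocks. It is at most the largest sum for the $g$-blocks, plus $2\Delta$ and two incomplete blocks. By (6) and the exponential moments, these extra terms are at most $C\ln L+C_\delta$ with probability tending to one, where $C$ does not depend on $\delta$. Since $1/s_*\to\infty$, choosing $A$ large and then $\delta$ small proves (b). ∎

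### The magnetic moment: proof of (c)

Work at $\theta_c$ and fix a site $o$ in column $0$. Let $\Pi(\Gamma)$ be the probability that $o$ is undecimated at scale $\Gamma$, defined as an increasing limit over finite ladders. It is positive because $y_o$ is unbounded. The main step is

$$\Pi(\Gamma)=\Gamma^{-\kappa+o(1)}.\tag{12}$$

Fix $0<\varepsilon<1/100$. For large $\Gamma'$, put $\Gamma=(\Gamma')^{0.95}$, $k=\Gamma^{2+\varepsilon}$ and $n=(\Gamma')^{2+\varepsilon}$. Work on $[-n,n]$, where the error $\eta$ in (11) is $o(\Gamma)$.

By (8), both halves of $[-k,k]$ contain a $\Gamma$-wall with overwhelming probability. In that case the survival of $o$ to scale $\Gamma$ is determined within $[-k,k]$. The same holds for $\Gamma'$ and $[-n,n]$.

*Lower bound.* Let $\mathcal O$ be the event that $o$ belongs to an active component throughout $[\Gamma,\Gamma']$. By Lemma 2, both $\mathcal O$ and survival to $\Gamma$ are increasing in $(y,-d)$. Their intersection is survival to $\Gamma'$. Harris's inequality [15] gives $\Pi(\Gamma')\ge\Pi(\Gamma)\,\mathbb P(\mathcal O)$.

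Require $X$ to stay within $\Gamma/20$ of a linear function that rises by $6\Gamma$ across $[-\Gamma^2,\Gamma^2]$. This has probability bounded below. Let $M^\pm$ refer to the two outer parts of $X$, with time and sign reversed on the left. Require also the independent event defining $Q(\Gamma,\Gamma')$. With overwhelming probability the relevant extrema lie inside $[-n,n]$.

At scale $\Gamma/2$, no surviving descent meets $[-\Gamma^2/2,\Gamma^2/2]$. Indeed, it would either be too shallow or contain a rise exceeding $\Gamma/2$. So one active component crosses column $0$, and by Lemma 3 it contains $o$ before time $\Gamma$ if it stays active. It does stay active up to $\Gamma'$, by (Z2), because for $\Gamma/2\le s\le\Gamma'$,

$$T^+(s)-T^-(s)\ge5\Gamma+M^+(s-\Gamma/4)+M^-(s-\Gamma/4)>s.$$

Thus (3) gives $\Pi(\Gamma')\ge c\,\Pi(\Gamma)(\Gamma/\Gamma')^\kappa$. Iterating $O(\ln\ln\Gamma')$ times proves the lower bound in (12).

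*Upper bound.* Construct $X$ independently on $[-k,k]$ and on the two outer parts, and now measure $M^\pm$ from $\pm k$. With overwhelming probability, $Z$ varies by at most $\Gamma^{1+\varepsilon}$ on $[-k,k]$. If $o$ survives to $\Gamma'$, then (Z2) gives

$$s\le\Gamma^{1+\varepsilon}+4\eta+M^+(s+2\eta)+M^-(s+2\eta)\qquad(s\le\Gamma').$$

This implies the event defining $Q(\Gamma^{1+2\varepsilon},\Gamma')$, which is independent of the couplings in $[-k,k]$. Hence

$$\Pi(\Gamma')\le C\,\Pi(\Gamma)\,(\Gamma^{1+2\varepsilon}/\Gamma')^\kappa+O\big((\Gamma')^{-q}\big).$$

The last term is absorbed by the lower bound. Iteration gives $\Pi(\Gamma)\le\Gamma^{-\kappa+O(\varepsilon)}$ for large $\Gamma$, which proves (12).

*The last cluster.* Put $\Gamma=L^{1/2-\varepsilon}$. By (8) and (10), $\Gamma_L\ge\Gamma$ with overwhelming probability. Lemma 2 and (12) give $\mathbb E\mu_L\le L\,\Gamma^{-\kappa+o(1)}$.

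Conversely, take $o$ in the middle half of the ladder. Consider the increasing event that $o$ lies in an active component throughout $[\Gamma,\sqrt L]$ and that every segment has $f>-\sqrt L/2$.

To bound its probability, impose the same central condition on $X$ as above. On each interval $\pm[t,2t]$ around $o$, with $t=2^j\Gamma^2$, also require the increments of $X$ to follow a linear rise of $6\sqrt t$ to within $\sqrt t/20$. These $O(\varepsilon\ln L)$ independent conditions have total probability at least $L^{-C\varepsilon}$. They imply the event, by (8), (11) and (Z2).

On the event, again by (8) and (11), $Z$ has no fall of size $\sqrt L$. Only one cluster is then left at that scale. Harris's inequality shows that $o$ belongs to the last cluster with probability at least $L^{-C\varepsilon}\Gamma^{-\kappa+o(1)}$.

Sum over $o$ and let $\varepsilon\to0$. Since $1-\kappa/2=(1+\sqrt5)/4$, this proves (c). ∎

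## 5. The square lattice (2d)

On the square lattice, let $\Pi_{2d}(\Gamma)$ be the probability that a given spin is undecimated at scale $\Gamma$, taken as an increasing limit over finite boxes. The RG magnetization is $m(\theta)=\lim_{\Gamma\to\infty}\Pi_{2d}(\Gamma)$, which is nonincreasing by Lemma 2. Put $\theta_c(2d)=\sup\{\theta:m(\theta)>0\}$.

Let $\theta_c(w)$ and $v_w$ refer to the open strip with $w$ legs, with the reference leg along one side.

**Theorem 2.** $\theta_c(w)$ is nondecreasing in $w$ and converges to $\theta_c(2d)$.

*Proof.* Adding a leg cannot decrease $f$, so $\theta_c(w)$ is nondecreasing.

Suppose $v_w(\theta)>0$. The budget of a component is at most the sum of $y_i$ over its undecimated spins. For fixed $\Gamma$, apply (4) at time $\max(\Gamma,\Delta)$ to obtain

$$f\le\Gamma+\Delta+\sum_iy_i\,\mathbf 1\{i\text{ is undecimated at }\Gamma\}.$$

Take expectations, divide by $L$, and use the Cauchy–Schwarz inequality. This gives $v_w\le w\,\|y\|_2\,\Pi_{2d}(\Gamma)^{1/2}$ for every $\Gamma$. Hence $m(\theta)>0$, and $\theta_c(w)\le\theta_c(2d)$.

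Conversely, suppose $m=m(\theta)>0$, and fix $\Gamma$. For large $w$ and $L$, the strip has on average at least $mwL/2$ undecimated spins at scale $\Gamma$.

Lower $\theta$ by $\varepsilon$. In the proof of Lemma 2, a surplus never decreases while its component contains an active unprimed component. Each of these spins therefore retains its extra budget $\varepsilon$, and the new system has $\mathbb EB(\Gamma)\ge\varepsilon mwL/2$.

Let $N(s)$ count its active components that miss the reference leg. Applying (1) along that leg gives

$$\mathbb Ef\ge\tfrac12\varepsilon mwL-L\,\mathbb Ed-\int_\Gamma^\infty\mathbb EN(s)\,ds.\tag{13}$$

Every active component contains a site $i$ of age $s$, and hence the ball $U_i$ of radius $s/2$ around $i$ in the initial lengths $d_e$. Thus

$$N(s)\le\sum_i\frac{\mathbf 1\{U_i\text{ misses the reference leg}\}}{|U_i|}.$$

Take $L\ge2w$ and a small constant $c>0$. If $i$ is within $cs$ lattice steps of the leg, the indicator vanishes except with probability $O(e^{-c's})$. Otherwise the strip contains a square of side $\lfloor cs\rfloor$ with a corner at $i$. This square lies in $U_i$ except with probability $O(s^2e^{-c's})$.

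Therefore $\mathbb EN(s)\le CwL/s^2$, with $C$ independent of $w$ and $L$. Inserting this in (13) gives

$$v_w(\theta-\varepsilon)\ge w\Big(\tfrac12\varepsilon m-\frac C\Gamma\Big)-\mathbb Ed.$$

Choose $\Gamma>4C/(\varepsilon m)$ and then $w$ large. The right side is positive, so $\theta_c(w)>\theta-\varepsilon$. ∎

Theorem 2 establishes, for open strips, the convergence assumed when ladder critical points are extrapolated to two dimensions, as in [6]. It does not determine the two-dimensional exponents, since the constants in Theorem 1 depend on the width.
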